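\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Boundedly complete subsequences without the $c_0$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of L\'opez P\'erez's theorem that, in a Banach
space with a semi-normalized supershrinking basis and no copy of $c_0$,
every non-trivial weak Cauchy sequence and every semi-normalized basic
sequence has a boundedly complete basic subsequence. A single convexity
argument replaces both Rosenthal's $c_0$-theorem and Elton's theorem.
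\end{abstract}

\maketitle

\section{Introduction}

A Banach space has the point of continuity property (PCP) if, on each of its
non-empty closed bounded subsets, the identity is weak-to-norm continuous at
some point. Rosenthal \cite{R1} showed that in such a space one can extract
a boundedly complete subsequence from any semi-normalized basic sequence,
and asked whether this characterizes PCP among spaces without $\ell_1$.
L\'opez P\'erez \cite{LP} showed that it does not. His counterexample is the
space $B_\infty$ of Ghoussoub and Maurey \cite{GM}, whose weakly null
sequences had been treated by Dutta and Fonf \cite{DF}. He obtained it from
a general theorem on supershrinking bases, Theorem \ref{main} below.

The proof in \cite{LP} rests on two deep results about spaces without $c_0$.
By Rosenthal's $c_0$-theorem \cite{R2}, a non-trivial weak Cauchy sequence
has a basic subsequence $\{x_n\}$ such that $\sum a_n$ converges whenever
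$\sum a_nx_n$ has bounded partial sums. Rosenthal proves this by induction
on the transfinite oscillations of a Baire-one function. Elton's theorem
\cite{E}, which comes from Ramsey theory, is the analogue for
semi-normalized weakly null sequences, with the conclusion $a_n\to0$. These
results are then combined in \cite{LP} with a study of difference sequences
and of their perturbations by overlapping blocks.

Our purpose is to give a short proof that quotes neither theorem. We show
directly that if every subsequence carries a series violating the desired
conclusion, then the weak$^*$ sums of these series generate a convex set
near which a copy of $c_0$ can be built. One estimate on coordinates then
gives bounded completeness. No ordinals, Ramsey theorems, difference
sequences or perturbations of bases are needed.

Let us fix the terminology. Scalars are real or complex. We regard $X$ as a
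subspace of $X^{**}$, and $\overline A$ always denotes the weak$^*$ closure
of $A$ in $X^{**}$. A sequence is \emph{semi-normalized} if its norms are
bounded and bounded away from zero. A weak Cauchy sequence is
\emph{non-trivial} if its weak$^*$ limit is not in $X$. A basic sequence
$\{e_k\}$, with closed span $[e_k]$ and biorthogonal functionals
$\{e_k^*\}$, is
\begin{enumerate}
\item[i)] \emph{boundedly complete} if every series $\sum a_ke_k$ with
bounded partial sums converges;
\item[ii)] \emph{shrinking} if the $e_k^*$ span a dense subspace of
$[e_k]^*$;
\item[iii)] \emph{supershrinking} if it is shrinking and every series
$\sum a_ke_k$ with bounded partial sums and $a_k\to0$ converges.
\end{enumerate}
A space is \emph{order one quasireflexive} if it has codimension one in its
bidual.

If $\{e_k\}$ is a supershrinking basis of $X$, then $X^*$ is separable, the
$e_k^*$ separate the points of $X^{**}$, and
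\begin{equation}\label{super}
z\in X^{**},\quad z(e_k^*)\to0\quad\Longrightarrow\quad z\in X .
\end{equation}
Indeed, $\sum z(e_k^*)e_k$ has bounded partial sums, so it converges to a
vector with the same coordinates as $z$. Note also that a weakly convergent
basic sequence is weakly null.

Besides the theorems of Goldstine and Mazur, we use two textbook facts
\cite[Sections 1.5 and 2.4]{AK}. The first is that a non-trivial weak Cauchy
sequence, or a semi-normalized weakly null one, has a semi-normalized basic
subsequence. The second is the Bessaga--Pe\l czy\'nski criterion: $X$
contains $c_0$ if it contains vectors $w_k$ with $\inf_k\|w_k\|>0$ whose
sums over finite sets of indices are uniformly bounded.

Convexity enters through the following lemma. Its last step is the familiar
use of Mazur's theorem to compare convex sets with a common weak$^*$ cluster
point, as in \cite[Section 1]{R2}.

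\begin{lemma}\label{convex}
Let $W$ be the weak$^*$ closed convex hull of a non-empty set
$G\subset X^{**}$, and let $q:X\to[0,\infty)$ be convex and $1$-Lipschitz.
Suppose that each point of $G$ is the weak$^*$ limit of a sequence in $X$
along which $q$ tends to $0$. If $F\subset X$ is finite, $z\in X^{**}$ and
$\dist(\cdot,W)<1$ on $F+z$, then
\[
z\in\overline{\{x\in X: q<1\text{ on }F+x\}}.
\]
\end{lemma}

\begin{proof}
Take $0<\varepsilon<1/2$ with $\dist(\cdot,W)<1-2\varepsilon$ on $F+z$. The
convex set $\overline{\{q<\varepsilon\}}$ contains $G$, hence $W$. Adding
the ball of radius $1-2\varepsilon$ and using Goldstine's theorem, we get
$F+z\subset\overline{\{q<1-\varepsilon\}}$. Thus $z\in\overline{C_v}$ for
each $v\in F$, where $C_v=\{x\in X:q(v+x)<1-\varepsilon\}$.

Let $V$ be a convex weak$^*$ neighbourhood of $z$. Since also
$z\in\overline{V\cap X}$, the convex set
\[
\{(c_v-x)_{v\in F}: c_v\in C_v,\ x\in V\cap X\}\subset X^F
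\]
has $0$ in its weak closure, hence in its norm closure. So some
$x\in V\cap X$ is within $\varepsilon$ of every $C_v$, and then $q<1$ on
$F+x$.
\end{proof}

\section{Main results}

The following statement contains Theorem 2.1 of \cite{LP}, together with the
weakly null case and the quasireflexivity proved there.

\begin{theorem}[L\'opez P\'erez]\label{main}
Suppose that the Banach space $X$ has a semi-normalized supershrinking basis
and does not contain $c_0$. Let $\{x_n\}$ be a non-trivial weak Cauchy
sequence or a semi-normalized weakly null sequence in $X$. Then $\{x_n\}$
has a boundedly complete basic subsequence, whose closed span is order one
quasireflexive in the first case and reflexive in the second.
\end{theorem}

We first prove the part of the theorems of Rosenthal and Elton that we need.

\begin{proposition}\label{select}
Suppose that $X^*$ is separable and that $X$ does not contain $c_0$. Let
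$\{x_n\}$ be a semi-normalized basic sequence in $X$ with weak$^*$ limit
$f\in X^{**}$. After passing to a subsequence, the following holds: whenever
$\sum a_nx_n$ has bounded partial sums, $a_n\to0$ and, if $f\ne0$, the
series $\sum a_n$ converges.
\end{proposition}

\begin{proof}
Put $\rho(z)=\sum_i2^{-i}|z(\varphi_i)|$, where $\{\varphi_i\}$ is dense in
the unit ball of $X^*$. This is a norm on $X^{**}$ which gives the weak$^*$
topology on bounded sets. In particular, $(X^{**},\rho)$ is separable. Put
$u_n=x_n-f$. Passing to a subsequence, we assume that
$\sum\rho(u_n)<\infty$. For a scalar sequence $a=\{a_n\}$ write
\[
y_n=\sum_{j\le n}a_jx_j,\qquad s_n=\sum_{j\le n}a_j,\qquad
g_n=\sum_{j\le n}a_ju_j=y_n-s_nf .
\]
If $\{y_n\}$ is bounded, then so is $a$, and $\{g_n\}$ is $\rho$-Cauchy. The
vectors $s_nf=y_n-g_n$ are then $\rho$-bounded, hence norm bounded, as they
lie on a line. So $\{g_n\}$ is norm bounded and has a weak$^*$ limit $g(a)$.

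Call $a$ \emph{bad} if $\{y_n\}$ is bounded and
\begin{itemize}
\item $0$ and $1$ are cluster points of $\{s_n\}$, in case $f\ne0$;
\item $1$ is a cluster point of $\{a_n\}$, in case $f=0$.
\end{itemize}
Below, $L$, $M$ and $M_i$ denote infinite subsets of $\N$. We say that $M$
\emph{carries} $a$ if $a_n=0$ for all but finitely many $n\notin M$.
Suppose that the proposition fails. Then every $M$ carries a bad sequence:
take coefficients witnessing the failure for $\{x_n\}_{n\in M}$, multiply
them by a suitable scalar and, if $f\ne0$, adjust $a_1$. We shall find $c_0$
in $X$.

\medskip
\noindent\emph{Step 1: a convex set that does not depend on the
subsequence.}
For $r\in\N$, let $\A_r(M)$ be the set of bad sequences $a$ carried by $M$
with $\|a\|_\infty\le r$ and $\|g(a)\|\le r$, and put $G_r(M)=g(\A_r(M))$.
If $L\setminus M$ is finite, then $G_r(L)\subset G_r(M)$.

List as $(r_i,U_i)$ all pairs formed by a positive integer and a member of a
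fixed countable base of $(X^{**},\rho)$. Choose
$\N\supset M_1\supset M_2\supset\cdots$, making $G_{r_i}(M_i)$ disjoint from
$U_i$ whenever this is possible. Take $M$ with every $M\setminus M_i$
finite. If $L\subset M$ and $G_{r_i}(L)$ misses $U_i$, then the choice was
possible at stage $i$, so $G_{r_i}(M)$ misses $U_i$ too. Hence $G_r(L)$ is
weak$^*$ dense in $G_r(M)$ for all $r$ and all $L\subset M$.

Fix $r$ with $G_r(M)\neq\emptyset$. All the sets $G_r(L)$, $L\subset M$,
have the same weak$^*$ closed convex hull $W$, which is weak$^*$ compact.
Let $d(z)=\dist(z,W)$ be the norm distance to $W$. It is a convex
$1$-Lipschitz function on $X^{**}$.

\medskip
\noindent\emph{Step 2: there is $L\subset M$ such that}
\begin{equation}\label{near}
d(g_n)\to0\qquad\text{for every }a\in\A_r(L).
\end{equation}
The set $K_n=\{\sum_{j\le n}b_ju_j:|b_j|\le r\}$ is norm compact. So
$\{z\in K_n:d(z)\ge1/n\}$ and $W$ are disjoint $\rho$-compact sets, and
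their $\rho$-distance exceeds some $\eta_n>0$. Choose
$L=\{n_1<n_2<\cdots\}\subset M$ with
\[
r\sum_{j\ge n_{k+1}}\rho(u_j)<\eta_{n_k}\qquad(k\in\N).
\]
Let $a\in\A_r(L)$ and let $k$ be large. Then $g_{n_k}\in K_{n_k}$,
$g(a)\in W$ and $\rho(g(a)-g_{n_k})<\eta_{n_k}$, so $d(g_{n_k})<1/n_k$. As
$g_n=g_{n_k}$ for $n_k\le n<n_{k+1}$, this proves \eqref{near}.

\medskip
\noindent\emph{Step 3: there is $\delta>0$ such that, if $F\subset X$ is
finite and $d<1$ on $F$, then $d<1$ on $F+w$ for some $w\in X$ with
$\|w\|\ge\delta$.}

Suppose first that $f\ne0$. Then $f\notin X$, and we take
$\delta=\frac12\dist(f,X)$. Let $a\in\A_r(L)$ and $t\in\{0,1\}$. Along a
subsequence on which $s_n\to t$ we have, by \eqref{near},
\[
y_n\to g(a)+tf\ \text{ weak}^*\qquad\text{and}\qquad d(y_n-tf)\to0 .
\]
So Lemma \ref{convex} applies to the set $G_r(L)+tf$, whose hull is $W+tf$,
and to $q(x)=d(x-tf)$. With $t=1$ and $z=f$, it gives $x\in X$ such that
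$d<1$ on $F+x-f$. With $t=0$ and $z=x-f$, it then gives
\[
x-f\in\overline{\{w\in X:d<1\text{ on }F+w\}} .
\]
Since $\|x-f\|>\delta$ and closed balls of $X^{**}$ are weak$^*$ closed, one
of these $w$ has norm greater than $\delta$.

Suppose now that $f=0$, so that $g_n=y_n$ and $K_n\subset X$. Take
$\delta=\frac12\inf_{m\ne n}\|x_m-x_n\|>0$. Shrinking $L$ affects neither
$W$ nor \eqref{near}. By the Arzel\`a--Ascoli theorem we may therefore
assume that the functions $d(\cdot+x_n)$, $n\in L$, converge uniformly on
compact subsets of $X$ to a convex $1$-Lipschitz function $q$. Shrinking
$L=\{n_k\}$ again, we get $q\le d(\cdot+x_{n_{k+1}})+1/k$ on $K_{n_k}$. For
$a\in\A_r(L)$ and large $k$, this gives
\[
q(y_{n_k})\le d(y_{n_{k+1}})+|1-a_{n_{k+1}}|\,\|x_{n_{k+1}}\|+1/k .
\]
The right side tends to $0$ along a subsequence, and $y_{n_k}\to g(a)$
weak$^*$. Lemma \ref{convex}, applied to $G_r(L)$ with $z=0$, gives $x\in X$
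such that $q<1$ on $F+x$. Hence $d<1$ on $F+x+x_n$ for all large $n\in L$.
At most one of the vectors $w=x+x_n$ has norm less than $\delta$.

\medskip
\noindent\emph{Step 4: the copy of $c_0$.}
By \eqref{near} there is $v\in X$ with $d(v)<1$, namely a suitable partial
sum $y_n$ of any $a\in\A_r(L)$. Start with $F_0=\{v\}$. Let $w_k$ be given
by Step 3 for $F_{k-1}$, and put $F_k=F_{k-1}\cup(F_{k-1}+w_k)$. Then
$\|w_k\|\ge\delta$, and $d(v+\sum_{k\in I}w_k)<1$ for every finite
$I\subset\N$. As $W$ is bounded, $X$ contains $c_0$ by the
Bessaga--Pe\l czy\'nski criterion. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\{e_k\}$ be the basis, let $f$ be the weak$^*$ limit of $\{x_n\}$, and
put $c_k=f(e_k^*)$. We may assume that $\{x_n\}$ is semi-normalized and
basic and satisfies the conclusion of Proposition \ref{select}, which passes
to subsequences. Since $\{e_k\}$ is semi-normalized, the coordinates of each
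vector of $X$ tend to $0$, and $C=\sup_{k,n}|e_k^*(x_n)|$ is finite.
Choosing terms and integers alternately, we pass to a subsequence and find
$0=m_1<m_2<\cdots$ with
\begin{equation}\label{hump}
|e_k^*(x_n)-c_k|\le2^{-n}\quad(k\le m_n),\qquad
|e_k^*(x_n)|\le2^{-n}\quad(k>m_{n+1}).
\end{equation}
Put $Y=[x_n]$ and identify $Y^{**}$ with $\overline Y$.

Suppose that the sums $y_n=\sum_{j\le n}a_jx_j$ are bounded. If
$m_i<k\le m_{i+1}$, then $e_k^*(x_n)$ is within $2^{-n}$ of $0$ for $n<i$,
and within $2^{-n}$ of $c_k$ for $n>i$. Hence, for all $k$ and all $p<p'$,
\begin{equation}\label{estimate}
|e_k^*(y_{p'}-y_p)|\le(1+C)\sup_{n>p}|a_n|
+\sup_{p<l\le l'}\Big|c_k\sum_{n=l}^{l'}a_n\Big| .
\end{equation}
Here $|c_k|\le C$, and all $c_k$ vanish if $f=0$. By Proposition
\ref{select}, the right side tends to $0$ as $p\to\infty$, uniformly in $k$.
So the coordinate sequences of the $y_n$ converge in $c_0$. By
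\eqref{super}, a weak$^*$ cluster point $y$ of $\{y_n\}$ belongs to
$X\cap\overline Y=Y$. Its coefficients in the basis $\{x_n\}$ are the $a_n$,
so $\sum a_nx_n$ converges. Thus $\{x_n\}$ is boundedly complete.

It remains to see that $Y^{**}=Y+\operatorname{span}\{f\}$. Clearly
$f\in Y^{**}$. Let $z\in Y^{**}$. The series $\sum z(x_n^*)x_n$ has bounded
partial sums, so it converges. Subtracting its sum, we may assume that
$z(x_n^*)=0$ for all $n$. By \eqref{hump}, the series in
\[
\psi_k=e_k^*|_Y-\sum_n\big(e_k^*(x_n)-c_k\big)x_n^*
\]
converges absolutely in $Y^*$. We have $z(\psi_k)=z(e_k^*)$, and
$\psi_k(x_n)=c_k$ for all $n$. If $f=0$, then every $\psi_k$ vanishes and
$z=0$. Otherwise fix $l$ with $c_l\ne0$. Then $\psi_k=(c_k/c_l)\psi_l$ for
all $k$, and so $z=(z(\psi_l)/c_l)f$.
\end{proof}

The remaining results of \cite{LP} follow at once.

\begin{corollary}\label{basic}
If $X$ is as in Theorem \ref{main}, then each semi-normalized basic sequence
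in $X$ has a boundedly complete subsequence whose closed span has
codimension at most one in its bidual.
\end{corollary}

\begin{proof}
Since $X^*$ is separable, there is a weak Cauchy subsequence. Being basic,
it is either non-trivial or weakly null, and Theorem \ref{main} applies.
\end{proof}

\begin{corollary}
The conclusion of Corollary \ref{basic} holds in $B_\infty$ and in the
natural predual $B$ of the James tree space. In particular, it does not
imply PCP, even for spaces with separable dual, which contain no copy of
$\ell_1$.
\end{corollary}

\begin{proof}
We use the same known properties of these spaces as \cite{LP}. Both have a
semi-normalized supershrinking basis and do not contain $c_0$, and
$B_\infty$ fails PCP. See \cite{GM}, in particular Theorem IV.2, for
$B_\infty$, and \cite{LS} for $B$.
\end{proof}

\begin{remark}
i) The statement of Proposition \ref{select} is a special case of the
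theorems of Rosenthal and Elton, which do not require a separable dual. Only
its proof is offered as new. A reader who takes those theorems for granted,
as is done in \cite{LP}, may skip Lemma \ref{convex} and the proof of
Proposition \ref{select}. Bounded completeness then comes down to
\eqref{hump} and \eqref{estimate}.

ii) Several devices used above are borrowed. The diagonal choice in Step 1
is a standard stabilization, familiar from proofs of the $\ell_1$-theorem.
The limit function $q$ in the weakly null case is a type in the sense of
Krivine and Maurey \cite{KM}, with $d$ in place of the norm. The weak$^*$
null sequence $\{x_n-f\}$ is used by L\'opez-P\'erez and Soler Arias
\cite{LPS}, together with the $c_0$-theorem, to reprove the result of
\cite{R1}. Finally, for $f\neq0$, Steps 3 and 4 are a geometric counterpart
of the fact that $X$ contains $c_0$ when an element of $X^{**}\setminus X$
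is a difference of bounded semicontinuous functions on the dual ball; see
\cite{HOR} and \cite[Proposition 1.7]{R2}.
\end{remark}

\begin{thebibliography}{HOR}

\bibitem[AK]{AK} F. Albiac, N. J. Kalton. \emph{Topics in Banach Space
Theory.} Graduate Texts in Math. 233, Springer, 2006.

\bibitem[DF]{DF} S. Dutta, V. P. Fonf. \emph{On tree characterizations of
$G_\delta$-embeddings and some Banach spaces.} Israel J. Math. 167 (2008),
27--48.

\bibitem[E]{E} J. Elton. \emph{Weakly null normalized sequences in Banach
spaces.} Ph.D. thesis, Yale University, 1978.

\bibitem[GM]{GM} N. Ghoussoub, B. Maurey. \emph{$G_\delta$-embeddings in
Hilbert space.} J. Funct. Anal. 61 (1985), 72--97.

\bibitem[HOR]{HOR} R. Haydon, E. Odell, H. Rosenthal. \emph{On certain
classes of Baire-1 functions with applications to Banach space theory.}
Lecture Notes in Math. 1470, Springer, 1991, 1--35.

\bibitem[KM]{KM} J.-L. Krivine, B. Maurey. \emph{Espaces de Banach stables.}
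Israel J. Math. 39 (1981), 273--295.

\bibitem[LS]{LS} J. Lindenstrauss, C. Stegall. \emph{Examples of separable
spaces which do not contain $\ell_1$ and whose duals are non-separable.}
Studia Math. 54 (1975), 81--105.

\bibitem[LP]{LP} G. L\'opez P\'erez. \emph{Banach spaces with many boundedly
complete basic sequences failing PCP.} J. Funct. Anal. 259 (2010),
2139--2146. Numbering as in arXiv:0902.3422.

\bibitem[LPS]{LPS} G. L\'opez-P\'erez, J. A. Soler Arias. \emph{Weak-star
point of continuity property and Schauder bases.} Studia Math. 219 (2013),
225--236.

\bibitem[R1]{R1} H. Rosenthal. \emph{Boundedly complete weak-Cauchy basic
sequences in Banach spaces with the PCP.} J. Funct. Anal. 253 (2007),
772--781.

\bibitem[R2]{R2} H. Rosenthal. \emph{A characterization of Banach spaces
containing $c_0$.} J. Amer. Math. Soc. 7 (1994), 707--748. Numbering as in
arXiv:math/9210205.

\end{thebibliography}

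\end{document}
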